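\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\clos}{clos}

\begin{document}

\title[Long-time asymptotics on infinite-gap backgrounds]{Long-time asymptotics for the Korteweg--de Vries equation on steplike, almost periodic infinite-gap backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time behavior of smooth solutions of the Korteweg--de Vries equation whose initial data approach two different reflectionless almost periodic potentials as $x\to\pm\infty$. The two spectra are arbitrary homogeneous sets with rapidly decaying gaps, and may be Cantor sets. On each ray the limit profiles are reflectionless on a set which consists of the left spectrum below a cut energy and of the right spectrum above it. For all cut energies outside an explicit null set we identify the profile on the isospectral torus, including the phase shift.
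\end{abstract}

\maketitle

\section{Introduction}

The inverse scattering transform \cite{GGKM} does two things for the Korteweg--de Vries (KdV) equation
\begin{equation}\label{kdv}
q_t=6qq_x-q_{xxx},\qquad q(x,0)=q_0(x).
\end{equation}
It constructs the solution, and it describes the solution for large times. We are concerned with the second task for steplike data, which tend to different backgrounds $p_\pm$ as $x\to\pm\infty$.

For two constant backgrounds the picture goes back to Gurevich and Pitaevskii \cite{GP} and Khruslov \cite{Kh}, and it has been established by nonlinear steepest descent in \cite{EGKT,AELT,EPT}. Mikikits-Leitner and Teschl \cite{MT} treated one finite-gap background, and Bikbaev and Sharipov \cite{BS} considered two isospectral ones. For two arbitrary finite-gap backgrounds, Bikbaev \cite{Bi} described the expected behavior by a Whitham deformation of Riemann surfaces. In that setting the scattering theory and the Cauchy problem were settled in \cite{BET,EGT}. The long-time analysis is still named as an open task in the recent paper \cite{Z}, which sets up a Riemann--Hilbert problem for two one-gap backgrounds.

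A typical periodic potential has infinitely many gaps, and the spectrum of an almost periodic one is often a Cantor set. Grunert \cite{G} developed direct scattering theory for two infinite-gap backgrounds of the Levitan class. To our knowledge no long-time asymptotics have been obtained for such data. In the present paper we obtain them for smooth backgrounds in the larger class of Sodin and Yuditskii, with no assumption on the relative position of the two spectra.

We first recall this class. For a bounded potential $p$ let $L_p=-\frac{d^2}{dx^2}+p$, and let $m^p_\pm=\pm\psi_\pm'(0)/\psi_\pm(0)$ be its Weyl functions. Both are Herglotz functions. On $\R$ we always use boundary values from the upper half-plane $\C_+$. We call $p$ \emph{reflectionless} on $E$ if $m^p_+=-\ol{m^p_-}$ a.e.\ on $E$. A closed set $E\subset\R$ is \emph{homogeneous} if for some $\tau>0$
\begin{equation}\label{hom}
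|E\cap(s-\delta,s+\delta)|\ge\tau\delta,\qquad s\in E,\ \delta>0.
\end{equation}
Let $E=[b_0,\infty)\setminus\bigcup_{j\ge1}(a_j,b_j)$ be homogeneous with $\sum(b_j-a_j)<\infty$. Denote by $\mathcal R(E)$ the set of bounded continuous potentials which have spectrum $E$ and are reflectionless on it.

For $p\in\mathcal R(E)$ the function $G_p=-1/(m^p_++m^p_-)$ increases in each gap. If it has a zero $\mu_j\in(a_j,b_j)$, then $\mu_j$ is a pole of exactly one of $m_\pm^p$, and we set $\eps_j=\pm1$ accordingly. Otherwise we set $\eps_j=1$, with $\mu_j=a_j$ if $G_p>0$ in the gap and $\mu_j=b_j$ if $G_p<0$. Let $\omega$ be the harmonic measure of $\C\setminus E$. By the theorem of Sodin and Yuditskii \cite{SY}, all elements of $\mathcal R(E)$ are Bohr almost periodic, and the Abel map
\begin{equation}\label{abel}
\mathcal A_j(p)=\pi\sum_i\eps_i\big(\omega(\mu_i,E\cap[b_0,a_j])-\omega(a_i,E\cap[b_0,a_j])\big)\pmod{2\pi}
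\end{equation}
is a homeomorphism of $\mathcal R(E)$, with locally uniform convergence, onto the torus $\prod_{j\ge1}\R/2\pi\mathbb Z$. We write $V_E$ for its inverse.

Our data are the real functions $q_0\in C_b^\infty(\R)$ (all derivatives bounded) such that
\begin{equation}\label{step}
\pm\int_0^{\pm\infty}(1+|x|)^n\Big|\frac{d^j}{dx^j}(q_0-p_\pm)\Big|\,dx<\infty,\qquad \int_{[0,\infty)\setminus\si_\pm}s^n\,ds<\infty
\end{equation}
for all $j,n\ge0$, where $\si_\pm$ are homogeneous and $p_\pm\in\mathcal R(\si_\pm)\cap C_b^\infty(\R)$. Admissible backgrounds include all smooth periodic potentials, the Levitan potentials of \cite{G} whose gap condition holds with every exponent, and small analytic quasi-periodic potentials with Diophantine frequencies \cite{El,DGL}.

For every real $q_0\in C_b^\infty(\R)$, problem \eqref{kdv} has a unique solution in $C^\infty(\R;C_b^\infty(\R))$ by \cite[Theorem~1.1]{W}; see also \cite{Ko,CKV}. After a Galilean transformation we may assume $L:=L_{q_0}\ge0$. Let $m_\pm$ be the Weyl functions of $L$, and put
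\[
w=m_++m_-,\qquad R=\frac{\ol{m_+}+m_-}{w}.
\]
We will use only the following properties. They follow from \eqref{step} by Theorem~\ref{thm:data}.

\begin{hypothesis}\label{H}
The function $q_0\in C_b^\infty(\R)$ is real, $L\ge0$, and there are homogeneous sets $\si_\pm\subset[0,\infty)$ such that
\begin{enumerate}[\rm(i)]
\item $m_\pm$ is meromorphic in $\C\setminus\si_\pm$, and the number of its poles in a component of $\R\setminus\si_\pm$ is uniformly bounded;
\item $\int_{\si_\pm}(\Im m_\pm(s))^{-a}(1+s^2)^{-1}ds<\infty$ for some $a>0$;
\item $\int_0^\infty s^n|R(s)|\,ds<\infty$ for all $n\ge0$.
\end{enumerate}
\end{hypothesis}

Since $|R|=1$ off $\si_+\cap\si_-$, condition (iii) contains the second condition in \eqref{step}. For a \emph{cut energy} $\la\in[-\infty,\infty]$ we splice the two spectra:
\[
E_\la=\clos\big((\si_-\cap(-\infty,\la))\cup(\si_+\cap(\la,\infty))\big).
\]
In Section~\ref{sec:phase} we construct, from $\si_\pm$ alone, a phase function $\Theta_\la$ and a velocity $\xi(\la)$. The map $\xi:\R\to\R$ is a decreasing homeomorphism, and we put $\xi(\mp\infty)=\pm\infty$.

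\begin{theorem}\label{thm:A}
Assume Hypothesis~\ref{H}. Then $q$, $q_x$, $q_{xx}$ are bounded on $\R\times[0,\infty)$. Let $t_n\to\infty$ and $x_n/t_n\to\xi(\la)$, where $\la\in[-\infty,\infty]$. Then every locally uniform limit point $p$ of $q(x_n+\cdot\,,t_n)$ is reflectionless on $E_\la$, and
\[
E_\la\subset\si(L_p)\subset E_\la\cup(\{\la\}\cap\si(L)).
\]
\end{theorem}

This covers every direction in the half-plane $t>0$. The possible extra eigenvalue $\la$ corresponds to a single soliton. If $\la$ is an interior point of $\si_-\setminus\si_+$ or of $\si_+\setminus\si_-$, it is a moving edge of $E_\la$. These are the dispersive shock and rarefaction zones, of which there may be infinitely many in a bounded sector.

Call $\la\in\R$ \emph{regular} if $E_\la$ is homogeneous and either $\la\in E_\la$ or $\la\notin\si(L)$. Almost every $\la$ is regular: it suffices that $\la$ is not an isolated eigenvalue of $L$ and is a density point of each of the sets $\si_\pm$ containing it. For periodic or Levitan backgrounds only band edges and isolated eigenvalues can fail to be regular, and these form a discrete set.

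For regular $\la$ we define the phase shift as follows. Let
\[
\Pi_\pm(z)=\prod_\nu\frac{z-\nu}{z-b(\nu)},\qquad W=w\,\Pi_+\Pi_-,
\]
where $\nu$ runs through the poles of $m_\pm$ and $b(\nu)$ is the right endpoint of the component of $\R\setminus\si_\pm$ containing $\nu$. Thus $W$ is the Wronskian of the Weyl solutions with their poles removed. Split $W=W_<W_>$ by
\begin{equation}\label{Wsplit}
W_>(z)=\exp\Big(\frac1\pi\int_\la^\infty\Big(\frac1{s-z}-\frac s{1+s^2}\Big)(\arg W(s)-\vartheta_0)\,ds\Big).
\end{equation}
Here $\vartheta_0=\arg W(\la)\in\pi\mathbb Z$ if $\la\notin\si(L)$, and $\vartheta_0=0$ otherwise. On $E_\la$ put
\[
\beta(s)=\begin{cases}\phantom{-}\log\big(2\,|\Pi_+/W_<|^2\,\Im m_+\big)(s),&s>\la,\\[2pt]
-\log\big(2\,|\Pi_-/W_>|^2\,\Im m_-\big)(s),&s<\la.\end{cases}
\]
Let $D$ be the Szeg\H o function, holomorphic in $\C_+$ with $\log|D(z)|=\int_{E_\la}\beta(s)\,\omega(z,ds)$. Fix $c_0<\min E_\la$ and a point $c_j$ in the $j$-th gap of $E_\la$.

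\begin{theorem}\label{thm:B}
Assume Hypothesis~\ref{H} and let $\la$ be regular. With $\Theta=\Theta_{\xi^{-1}(x/t)}$, set
\[
\alpha_j(x,t)=-2t\Re\big(\Theta(c_j)-\Theta(c_0)\big)-\big(\arg D(c_j)-\arg D(c_0)\big).
\]
Then, as $t\to\infty$ and $x/t\to\xi(\la)$,
\[
q(x+\cdot\,,t)-V_{E_\la}(\alpha(x,t))\longrightarrow0\quad\text{locally uniformly.}
\]
\end{theorem}

No bound on $x-\xi(\la)t$ beyond $o(t)$ is required. We do not obtain a rate of convergence, and for cut energies which are not regular we prove only Theorem~\ref{thm:A}.

The function $\Theta_\la$ plays the role of the $g$-function of Lax and Levermore \cite{LL} and of Deift, Venakides, and Zhou \cite{DVZ}. On a Cantor set there is no room for lenses and local parametrices. We replace them by a maximum principle, which shows that the Weyl solutions differ from $\E^{\pm\I t\Theta_\la}$ by factors bounded uniformly in time (Theorem~\ref{thm:main}). The limits are then identified by weak convergence of Herglotz functions, in the spirit of Breimesser and Pearson \cite{BP} and Remling \cite{Re}. The phase shift comes from two complementary inequalities, as in Szeg\H o--Widom theory \cite{Wi,PY}.

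\section{The harmonic measure of a homogeneous set}

We write $z=s+\I y$, $k=\sqrt z$ with $\Im k\ge0$, and
\[
\ell(z)=\log\frac{(2+|z|)^2}{|y|}.
\]
The letters $C,c,a$ denote positive constants, and $u^\pm=\max(\pm u,0)$. Functions holomorphic in $\C_+$ are extended by $F(\ol z)=\ol{F(z)}$.

A zero-free holomorphic function in $\C_+$ is \emph{tame} if its argument is bounded. A family is uniformly tame if $\arg F$ and $\log|F(\I)|$ are uniformly bounded. Products and quotients of Herglotz functions are tame, and so are $\Pi_\pm$ by Hypothesis~\ref{H}\,(i). A function is \emph{moderate} on $S\subset\R$ if $\int_S|F|^a(1+s^2)^{-1}ds<\infty$ for some $a>0$. A small power of a tame function $F$ has positive real part. Hence $|\log|F||\le C\ell$, and $F^{\pm1}$ are moderate on $\R$.

Splitting the Schwarz integral of $\arg F$ at a real point $\la'$ gives a factorization
\begin{equation}\label{split}
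F=F_<F_>
\end{equation}
into tame functions. Here $F_>$ is holomorphic and zero-free across $(-\infty,\la')$, and $F_<$ across $(\la',\infty)$.

We use two standard facts.
\begin{enumerate}[(S1)]
\item If $u\le r/|y|$ is subharmonic in a disc $B(s_0,2r)$, $s_0\in\R$, then $u\le C$ in $B(s_0,r)$ (the Levinson--Sj\"oberg theorem, see \cite{Do}). In particular, holomorphic functions bounded by $C|y|^{-C}$ are locally uniformly bounded.
\item If $E$ is homogeneous and $s_0\in E$, Brownian motion crosses the annulus $r<|z-s_0|<r'$ without meeting $E$ with probability at most $C(r/r')^a$. Hence a nonnegative subharmonic function vanishing on $E$ is locally $O(\dist(z,E)^a)$. Moreover $\int\log(2+|s|)\,\omega(z,ds)\le C\log(2+|z|)$, and this needs only that $E$ contains a half-line up to a set of finite measure.
\end{enumerate}

The next lemma is a local form of the absolute continuity theorem of Jones and Marshall \cite{JM}. We include a proof.

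\begin{lemma}\label{lem:JM}
Let $E\subset\R$ be closed, and let $Y\subset E$ be a Borel set such that \eqref{hom} holds for $s\in Y$ and $\delta\le d$. If $\dist(z,Y)\ge d$, then $\omega(z,Y)\le C(|Y|/d)^a$, where $C$ and $a$ depend only on $\tau$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is compact. For a bounded open set $O\subset\R$ containing $Y$ put
\[
\mu(z)=\sup_{r\ge\dist(z,Y)}|O\cap B(z,2r)|/r .
\]
This function is continuous off $Y$. It is at most $|O|/d$ at the starting point and at least $1$ near $Y$. We claim that there is $N=N(\tau)$ such that Brownian motion, started at a point $z$ with $\mu(z)=\eps>|O|/d$, meets $E$ before $\mu$ exceeds $N\eps$ with probability at least $c(\tau)$. By the strong Markov property this gives the bound $C(|O|/d)^a$, and hence the lemma.

At such a point $r:=\dist(z,Y)<d$, and $\mu\le2\eps$ in $B(z,r/2)$. With probability at least $1/3$ the motion leaves this disc at a point $z_1$ with $|y_1|\ge r/4$. From $z_1$, its first hit of $\R$ lies in $E$ with probability at least $c\tau$.

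Let $O^*$ be the set where the uncentered maximal function of $1_O$ exceeds $N\eps/4$. For $N>4$ the weak type inequality gives $|O^*\cap B(z,r')|\le Cr'/N$ for all $r'\ge r$. So the first hit of $\R$ from $z_1$ lies in $O^*$ with probability at most $C/N$. If $\mu(z')>N\eps$, then $O^*\supset(s'-2|y'|,s'+2|y'|)$, and from $z'$ that probability is at least $1/2$. Therefore the motion from $z_1$ reaches $\{\mu>N\eps\}$ before $\R$ with probability at most $2C/N$. For large $N$ the claim follows.
\end{proof}

\begin{lemma}\label{lem:tips}
Let $\la_-\le\la_+$ lie in a fixed compact interval. Let $E_\pm=\{s\in\si_\pm:\pm(s-\la_\pm)\ge0\}$, and let $\omega$ be the harmonic measure of $\C\setminus(E_-\cup E_+)$. If $F$ is moderate on $E_\pm$ with exponent $a$, and $n_0\ge2/a$, then
\[
\int_{E_\pm}\log^+\big(|s'-\la_\pm|^{n_0}|F(s')|\big)\,\omega(z,ds')\le C\log\frac{(2+|z|)\,|z-\la_\pm|}{|y|}.
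\]
The constant does not depend on $\la_\pm$. It stays bounded if $\si_\pm$ are replaced by their closed $\delta$-neighborhoods $\si_\pm^\delta$, $\delta\le1$.
\end{lemma}

\begin{proof}
Let $Y_r$ be the set of $s'\in E_\pm$ with $r\le|s'-\la_\pm|<2r$ at which the integrand exceeds $b+2n_0\log(2+|s'|)$, where $b>0$. By Chebyshev's inequality, $|Y_r|\le C\E^{-ab}\min(r^2,1)$. Lemma~\ref{lem:JM} applies to $Y_r$ with $d=r|y|/(2|z-\la_\pm|)$. Summing over dyadic $r$ bounds the harmonic measure of $\bigcup Y_r$ by $C(\E^{-ab}|z-\la_\pm|/|y|)^{a'}$. Now integrate in $b$ and use (S2). The sets $\si^\delta_\pm$ satisfy \eqref{hom} uniformly in $\delta$.
\end{proof}

Let now $E$ be homogeneous, bounded below, and of finite total gap length. Lemma~\ref{lem:JM} gives $\omega(z,Y)\le C(|Y|/|y|)^a$ for all $Y\subset E$. Thus $\omega(z,\cdot)$ has a density in $L^{1+a'}$ for some $a'>0$, and $\int\log^+|F|\,\omega(z,ds)\le C\ell(z)$ for moderate $F$.

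\begin{lemma}\label{lem:PJ}
Let $U$ be $\C$ or a disc centered on $\R$, and let $\omega_U$ be the harmonic measure of $U\setminus E$.
\begin{enumerate}[\rm(i)]
\item Let $u$ be subharmonic off $E$ in a neighborhood of $\ol U$, even in $y$, with nontangential boundary values a.e.\ on $\R$. Suppose $u\le C+\sum\log^+|F_i|$ with finitely many tame $F_i$. Then $u(z)\le\int u\,d\omega_U(z,\cdot)$ in $U\setminus E$.
\item If $F$ is tame and holomorphic in $U\setminus E$, then $\log|F|$ equals $\int\log|F|\,d\omega_U$ minus the Green potential of the zeros of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Tame functions are outer in both half-planes, so both statements are classical when $E$ is a finite union of intervals. Apply them to $E^\delta$, in (i) after truncating $u$ from below, and let $\delta\to0$. The Green functions increase to the Green function of $U\setminus E$. The harmonic measures converge weakly. Their densities on $\R$ are bounded in $L^{1+a'}$, with tails controlled by (S2), and on $\partial U$ they are dominated by the harmonic measure of the disc. Since the boundary functions are exponentially integrable, the integrals converge.
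\end{proof}

\section{The Weyl solutions along the KdV flow}

From now until Section~\ref{sec:data} we assume Hypothesis~\ref{H}. Write $P=(x,t)$. The Lax system
\[
-\psi''+q\psi=z\psi,\qquad \psi_t=(2q+4z)\psi'-q_x\psi
\]
has a transfer matrix $T(P,z)$, which maps $(\psi,\psi')$ at the origin to its value at $P$. It is real entire in $z$, of finite order, and has determinant one. Let $\psi_\pm(P,z)$ be the solutions with data $(1,\pm m_\pm(z))$ at the origin. The coefficients are bounded in $x$, so these are Weyl solutions at every time. We put $m_\pm(P)=\pm\psi'_\pm/\psi_\pm$. Then
\begin{equation}\label{TG}
T_{11}=\frac{m_-\psi_++m_+\psi_-}w,\qquad T_{12}=\frac{\psi_+-\psi_-}w,
\end{equation}
and the diagonal Green function is
\[
G(P)=-\frac{\psi_+\psi_-}{w}=-\frac1{m_+(P)+m_-(P)}.
\]
With $\Psi_\pm=(\psi_\pm,\psi_\pm')^\top$, the Weyl matrix is $M(P)=-(\Psi_+\Psi_-^\top+\Psi_-\Psi_+^\top)/(2w)$. Since $M(P)=TM(0)T^\top$, its spectral measure is $d\rho_P=T\,d\rho_0\,T^\top$. In particular the spectrum is conserved.

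\begin{lemma}\label{lem:bdd}
We have
\begin{equation}\label{Gexp}
G(P,z)=\frac{\I}{2k}\exp\int_0^\infty\frac{\eta_P(s')\,ds'}{s'-z},\qquad|\eta_P|\le\tfrac12|R|.
\end{equation}
The functions $q,q_x,q_{xx}$ are bounded, and $m_\pm(P)$ and $G(P)$ are uniformly tame.
\end{lemma}

\begin{proof}
We argue as in \cite{GHS}. The quotient $|\ol{m_+(P)}+m_-(P)|/|m_+(P)+m_-(P)|$ is the modulus of a quotient of Wronskians, so it equals $|R|$. Hence $|\cos\arg G(P)|\le|R|$, and \eqref{Gexp} is the exponential Herglotz representation. Compare it with the expansion
\[
-2\I k\,G=1+\frac q{2z}+\frac{3q^2-q_{xx}}{8z^2}+o(z^{-2}),\qquad z\to-\infty.
\]
By Hypothesis~\ref{H}\,(iii), $q$ and $q_{xx}$ are bounded, and so is $q_x$. Consequently $m_\pm(P,\I)$ stay in a compact subset of $\C_+$.
\end{proof}

The Weyl solutions can be exponentially large in $t$. By the next lemma, after division by $w$ their large part is entire.

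\begin{lemma}\label{lem:dec}
Let $h_\pm=-\psi_\pm(P)/w$ and $d\nu_P=(T\,d\rho_0)_{11}$. Then
\begin{equation}\label{dec}
h_\pm=A_\pm+\Gamma,\qquad\Gamma(z)=\int\frac{d\nu_P(s')}{s'-z},\qquad
\begin{pmatrix}\rho_{P,11}&\nu_P\\ \nu_P&\rho_{0,11}\end{pmatrix}\ge0,
\end{equation}
where $A_\pm$ are entire. Uniformly in $P$, the function $1+|\Gamma|$ is bounded by the modulus of a tame function, and $A_\pm$ is moderate on $\si_\mp$.
\end{lemma}

\begin{proof}
The matrix in \eqref{dec} is the Gram matrix of the rows $(T_{11},T_{12})$ and $(1,0)$ with respect to $\rho_0$. Thus $\int(1+s)^{-1}d|\nu_P|\le(G(P,-1)G(0,-1))^{1/2}\le C$. Splitting $\nu_P$ into its positive and negative parts gives the claim on $\Gamma$.

Since $T$ is entire, $(TM(0))_{11}-\Gamma$ is entire. Moreover $(TM(0))_{11}=(h_++h_-)/2$ and $h_--h_+=T_{12}$, so $A_\pm$ are entire.

On the real line $|\psi_\pm|^2\Im m_\pm(P)=\Im m_\pm$. Hence $\Im G(P)=|h_+|^2\Im m_-+|h_-|^2\Im m_+$. So $|A_\pm|\le|\Gamma|+(|G(P)|/\Im m_\mp)^{1/2}$ on $\si_\mp$, and Hypothesis~\ref{H}\,(ii) applies.
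\end{proof}

\section{The phase function}\label{sec:phase}

Let $S_\pm=\{z:|\arg(\pm(z-\la))|\le\pi/6\}$, and let $\mathcal L=\{s>1,\ |y|<s^{-2}\}$ be a thin layer around the positive axis. Suppose that $\eta$ is supported in a right half-line and $|\eta|$ has finite moments of all orders. Splitting the integral at $s'=|z|/2$, we get
\begin{equation}\label{expand}
\int\frac{\eta(s')\,ds'}{s'-z}=-\frac1z\int\eta+O(z^{-2}),\qquad z\to\infty,\ z\notin\mathcal L.
\end{equation}

\begin{lemma}\label{lem:phase}
For every $\la\in\R$ there is a unique function $\Theta_\la(z)=\int_\la^z(\zeta-\la)\varphi(\zeta)\,d\zeta$ in $\C_+$ with the following properties.
\begin{enumerate}[\rm(a)]
\item $\Re\varphi>0$ and $\varphi(z)=\frac6k\exp\int\frac{\eta(s')ds'}{s'-z}$, where $|\eta|\le1$ and $\eta$ vanishes outside $[\min(\la,0)-1,\infty)\setminus(\si_+\cap\si_-)$.
\item $F(z)=\Theta_\la(z)/(z-\la)$ is a Herglotz function.
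\item $v_\la=\Im\Theta_\la$ extends to a continuous function on $\C$, even in $y$, which is harmonic off $E_\la$ and vanishes on $E_\la\cup\{\la\}$.
\end{enumerate}
It is continuous up to $\R$. The function $\xi(\la)=-12(\la+\int\eta)$ is a decreasing homeomorphism of $\R$, and
\begin{gather}
v_\la(z)=\Im(\xi(\la)k+4k^3)+O(1)\quad\text{in }\C,\label{vas}\\
\pm v_\la(z)\ge|y|\,|F(z)|\quad\text{in }S_\pm.\label{cone}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Consequences of (a)--(c).} Write $v=v_\la$. By (b), $(s-\la)v(s)\ge0$ on $\R$. Hence $v^+$ and $v^-$ are subharmonic in $\C$, and
\begin{equation}\label{vpm}
v^+=0\ \text{ on }\si_+\cup(-\infty,\la],\qquad v^-=0\ \text{ on }\si_-\cup[\la,\infty).
\end{equation}
Both sets in \eqref{vpm} are homogeneous and contain $E_\la\cup\{\la\}$. By (a), (b) we have $|v|\le C/|y|$ locally. So (S1) and (S2) give, locally,
\begin{equation}\label{hold}
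|v(z)|\le C\dist(z,E_\la\cup\{\la\})^a .
\end{equation}
Thus $v$, and with it $\Theta_\la$, is locally H\"older continuous.

By \eqref{expand}, $\Theta_\la'=6k+\xi/(2k)+O(k^{-3})$ outside $\mathcal L$. This gives \eqref{vas} outside $\mathcal L$, and the Phragm\'en--Lindel\"of principle for $|v|$ gives it in $\mathcal L$.

Let $\vartheta=\arg(z-\la)\in(0,\pi/6]$. The function $F(z)/(z-\la)=\int_0^1r\,\varphi(\la+r(z-\la))\,dr$ has positive real part. Therefore $\vartheta<\arg\Theta_\la<2\vartheta+\pi/2\le\pi-\vartheta$, which is \eqref{cone} in $S_+$. The sector $S_-$ is treated in the same way.

\emph{Existence.} Let $E^n=[b_0,\infty)\setminus\bigcup_{j=1}^N(a_j,b_j)$ be the closed $1/n$-neighborhood of $E_\la\cup\{\la\}$. Put
\[
\varphi_n(z)=\frac6{\sqrt{z-b_0}}\prod_{j=1}^N\frac{z-d_j}{\sqrt{(z-a_j)(z-b_j)}},\qquad\int_{a_j}^{b_j}(s-\la)\varphi_n(s)\,ds=0.
\]
Each of the $N$ linear conditions forces the numerator to vanish in the corresponding gap. So they determine the monic numerator, and $d_j\in(a_j,b_j)$. On $\R$ the argument of $\varphi_n$ is $0$ on $E^n$, $\pi/2$ on $(a_j,d_j)$, and $-\pi/2$ elsewhere. This gives (a), and (c) with $E^n$ in place of $E_\la$. It also gives $(s-\la)v_n(s)\ge0$, whence (b) by the Phragm\'en--Lindel\"of principle.

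The relations \eqref{vpm} and \eqref{hold} hold for $v_n$, uniformly in $n$. Hence a weak-$*$ limit point of $\eta_n$ yields a function satisfying (a)--(c). The same compactness shows that (a)--(c) are preserved under limits $\la_n\to\la$.

\emph{Uniqueness and monotonicity.} Let $(\la,\xi,v)$ and $(\tilde\la,\tilde\xi,\tilde v)$ satisfy (a)--(c), with $\xi\le\tilde\xi$. By \eqref{cone}, $v$ is subharmonic off $\si_-\cap(-\infty,\la]$, and $\tilde v$ is superharmonic off $\si_+\cap[\tilde\la,\infty)$. On these two sets $v\le\tilde v$ by \eqref{vpm}. So $(v-\tilde v)^+$ is subharmonic in $\C$. It is bounded by \eqref{vas} and has zeros, so it vanishes. By \eqref{cone} this forces $\la\ge\tilde\la$.

Suppose $\la=\tilde\la$ and $v\ne\tilde v$. Then $(\tilde v-v)(\la+\I y)\ge cy$ for small $y>0$, by Harnack's inequality. But $\I\varphi$ is a Herglotz function, so $y\Im\varphi(\la+\I y)\to0$, and therefore $v(\la+\I y)=o(y)$. The same holds for $\tilde v$, a contradiction. Hence $\Theta_\la$ is unique, and $\xi$ is strictly decreasing and continuous.

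For $\la\ge0$ we have $\xi(\la)=-12\la+O(1)$. For $\la\le0$ we have $E_\la=\si_+$, and $v_\la-v_0=(\xi(\la)-\xi(0))\mathcal M$. Here $\mathcal M$ is the Martin function of $\si_+$, the unique function harmonic off $\si_+$ which vanishes on $\si_+$ and equals $\Im k+O(1)$. Evaluation at $z=\la$ gives $\xi(\la)\sim4|\la|$ as $\la\to-\infty$. So $\xi$ is onto.
\end{proof}

Put $f(r)=|\Theta_\la(\la+\I r)|$. By the Schwarz--Pick lemma for $F$, the function $f(r)$ is nondecreasing and $f(r)/r^2$ is nonincreasing. Also $f(0+)=0$ and $f(r)\ge c\min(r^2,r^{3/2})$. In $B(\la,2r)$ the quotient $|F(z)/F(\la+\I r)|$ lies between $c|y|/r$ and $Cr/|y|$. Together with (S1) and \eqref{cone} this gives
\begin{equation}\label{scale}
|v_\la|\le Cf(r)\ \text{ in }B(\la,r),\qquad\pm v_\la\ge c\,(y/r)^2f(r)\ \text{ in }S_\pm\cap B(\la,2r).
\end{equation}
The constants are uniform for $\la$ in a compact set.

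\begin{lemma}\label{lem:apriori}
Let $P=(\xi(\la)t,t)$. There are an absolute constant $N_0$ and a constant $C_P$ such that
\[
|\psi_\pm(P,z)|\,\E^{\pm tv_\la(z)}\le C_P(1+|z|)^{N_0}(1+|m_\pm(z)|),\qquad z\notin\R,
\]
and $|A_\pm(s)|\le C_P(1+s)^{N_0}$ for $s\ge0$.
\end{lemma}

\begin{proof}
We have $d\log(\psi_+/\psi_-)=-(dx+(2q+4z)\,dt)/G$. For large $z\notin\mathcal L$, \eqref{Gexp} and \eqref{expand} give $-1/G=2\I k(1-q/(2z)+O(z^{-2}))$. Also $\psi_+\psi_-=G(P)/G(0)\to1$. By \eqref{vas}, $|\psi_\pm|\E^{\pm tv_\la}$ is bounded there.

On $\partial\mathcal L$ the functions $T$ and $A_\pm$ therefore have polynomial growth, of a fixed degree. They are of finite order, so the same is true in $\mathcal L$. In $\mathcal L$ and on bounded sets use $\psi_\pm=T_{11}\pm m_\pm T_{12}$.
\end{proof}

\section{The main estimate}

\begin{theorem}\label{thm:main}
Let $\la$ range over a compact interval, and let $P=(\xi(\la)t,t)$. There is a constant $C$ such that for all large $t$ and all $z\notin\R$
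\[
|\psi_\pm(P,z)|\le\exp\big(\mp tv_\la(z)+C\ell(z)\big).
\]
\end{theorem}

\begin{proof}
We treat the upper sign and write $h=h_+$, $A=A_+$, $v=v_\la$. To the right of the cut we use that $\Pi_+\psi_+$ is holomorphic off $\si_+$, and to the left that $A$ is entire. The maximum principle then bounds everything by the size of $A$ on $\si_+$, and the decay of $\E^{-tv}$ improves this size.

\emph{Step 1: Parameters.} For $\la'\in[\la,\la+1]$ let $Q_0=(w\Pi_+)_>$, with the factorization \eqref{split} taken at $\la'$. Then
\begin{equation}\label{holo}
\begin{aligned}
&Q_0A\ \text{ is holomorphic across }(-\infty,\la'),\\
&Q_0h=-\Pi_+\psi_+/(w\Pi_+)_<\ \text{ is holomorphic across }(\la',\infty)\setminus\si_+.
\end{aligned}
\end{equation}
Uniformly in $P$ and $\la'$, we have $|Q_0|^{\pm1},|\Gamma|\le\E^{\kappa\ell}$ for some $\kappa$, the function $Q_0(1+|\Gamma|)$ is moderate on $\R$, and $Q_0A$ is moderate on $\si_-$. Fix a sufficiently small common exponent, and a corresponding $n_0$ as in Lemma~\ref{lem:tips}.

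We choose, in this order, a large constant $C_1$, a large integer $n$, and $t$ large. Constants which depend on $n$ are written $C_n$. Put $\Lambda(r)=\log(2+r+1/r)$. Define $\rho\in(0,1)$ by
\begin{equation}\label{rho}
tf(\rho)=C_1\Lambda(\rho).
\end{equation}
As $t\to\infty$ we have $\rho\to0$. For all $r\ge\rho$ we then have $tf(r)\ge C_1\Lambda(r)$, and $tf(r)/\log(2+r)\to\infty$ uniformly. Set
\[
\la'=\la+\rho,\qquad Q(z)=(z-\la)^n(z-\la')^nQ_0(z),
\]
\[
K=\sup_{s\in\si_+,\ s\ge\la'}\big(\log|A(s)|-(2n-n_0)\Lambda(s-\la)\big)^+.
\]
By Lemma~\ref{lem:apriori}, $K<\infty$.

\emph{Step 2: A subharmonic function.} Let $r'=|z-\la'|$ and $\vartheta=|\arg(\la'-z)|$, and consider the wedge $\vartheta\le\pi/8$. Its part with $r'\ge8\rho$ lies in $S_-$, where $v\le0$. In its part with $r'\le8\rho$ we have $tv\le CC_1\Lambda(\rho)$, by \eqref{scale} and \eqref{rho}. So for $n\ge CC_1$,
\begin{equation}\label{wedge}
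|z-\la|^n\E^{tv(z)}\le C_n(1+|z|)^n\qquad\text{if }\vartheta\le\pi/8.
\end{equation}
Put $u_1=\log^+(|Qh|\E^{tv})$ and $u_2=\log^+(|QA|\E^{tv})$. In the zone $\pi/16\le\vartheta\le\pi/8$ we have $|y|\ge cr'$, and there
\[
|u_1-u_2|\le|Q\Gamma|\,\E^{tv}\le C_n\,\frac{r'^2}{(1+r'^2)^2}=:\eps(r').
\]
For $r'\le1$ this follows from \eqref{wedge}, once $n\ge2\kappa+2$. For $r'\ge1$ it follows from $tv\le-cr'^{3/2}$.

Let $\chi(\vartheta)$ be smooth, equal to $1$ near $[0,\pi/16]$ and to $-1$ near $\pi/8$. Define
\[
u=C_n'\log(1+r'^2)+\begin{cases}u_2+\eps\chi,&\vartheta\le\pi/16,\\ \max(u_1,u_2+\eps\chi),&\pi/16\le\vartheta\le\pi/8,\\ u_1,&\vartheta\ge\pi/8.\end{cases}
\]
The definitions agree near the separating rays. We have $|\Delta(\eps\chi)|\le C_n(1+r'^2)^{-2}$ and $\Delta\log(1+r'^2)=4(1+r'^2)^{-2}$, so we can choose $C_n'$ to make $C_n'\log(1+r'^2)+\eps\chi$ subharmonic. Recall that $v$ is subharmonic off $\si_-\cap(-\infty,\la]$. By \eqref{holo}, $u$ is then subharmonic off $\{\la'\}\cup E_-\cup E_+$, where
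\[
E_-=\si_-^\delta\cap(-\infty,\la],\qquad E_+=\si_+^\delta\cap[\la',\infty)
\]
and $\delta>0$ is arbitrary.

\emph{Step 3: The maximum principle.} We choose $\delta$ small, depending on $P$. By continuity, Lemma~\ref{lem:apriori}, and \eqref{vas}, we can arrange that on $E_+$
\[
\log|A(s)|\le K+1+(2n-n_0)\Lambda(s-\la),\qquad tv(s)\le\log(2+|s|),
\]
and that $A$ is moderate on $E_-$ with a bound independent of $P$. Note that $s-\la'\le s-\la$ on $E_+$ and $v\le0$ on $E_-$. So the boundary values of $u$ satisfy
\begin{align*}
u&\le K+C_n\log(2+|s|)+\log^+\big(|s-\la'|^{n_0}|Q_0|(1+|\Gamma|)\big)&&\text{on }E_+,\\
u&\le C_n\log(2+|s|)+\log^+\big(|s-\la|^{n_0}|Q_0A|\big)&&\text{on }E_-.
\end{align*}
Apart from the points $\la$ and $\la'$, the exceptional set is a finite union of intervals. If one of these two points is isolated in it, the singularity is removable. Indeed, $u$ is bounded near $\la$. Near $\la'$ we have $u\le C_P+C\log(r'/|y|)$ for large $n$, and the mean value inequality bounds $u$.

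By Lemma~\ref{lem:apriori}, $u$ has a majorant of the kind required in Lemma~\ref{lem:PJ}\,(i). That lemma, with $U=\C$, and Lemma~\ref{lem:tips} give
\begin{equation}\label{ubd}
u_1\le K+B\ \text{ for }\vartheta\ge\pi/16,\qquad u_2\le K+B\ \text{ for }\vartheta\le\pi/16,
\end{equation}
where $B(z)=C_n\log\big((2+|z|)\,|z-\la|\,|z-\la'|\,y^{-2}\big)$. In either case,
\begin{equation}\label{Abd}
|A|\le|\Gamma|+\E^{K+B-tv}/|Q|.
\end{equation}

\emph{Step 4: The bound on $K$.} Let $s_0\in\si_+$ with $r=s_0-\la\ge\rho$. The circle $z=s_0+\frac r2\E^{\I\theta}$ lies in $S_+$. On it $\ell\le\Lambda+C+\log(1/|\sin\theta|)$, where $\Lambda=\Lambda(r)$. By \eqref{Abd} and \eqref{scale},
\[
\log|A(z)|\le\max\big(\kappa\Lambda+e_0(\theta),\ K+(2n+\kappa)\Lambda+e_1(\theta)-2c\,tf(r)\sin^2\theta\big).
\]
Here $e_0=C+\kappa\log(1/|\sin\theta|)$ and $e_1=e_0+C_n+B+n\log^+(r/|z-\la'|)$. In particular $\|e_1\|_{L^2(d\theta)}\le C_n\log(2+r)$.

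For large $n$, the excess of $\log|A(z)|$ over $K-2+(2n-n_0-1)\Lambda$ is thus at most
\[
(e_0+2-K)^++\big((n_0+\kappa+3)\Lambda-c\,tf(r)\sin^2\theta\big)^++\big(e_1-c\,tf(r)\sin^2\theta\big)^+.
\]
We average over $\theta$. The first term has mean at most $1$ if $K$ exceeds a constant $K_0\ge1$. The second has mean at most $\Lambda/2$ if $C_1$ is large in terms of $n_0$ and $\kappa$. The third has mean at most $\Lambda/2$ if $t$ is large. So $K>K_0$ implies
\[
\log|A(s_0)|\le K-1+(2n-n_0)\Lambda(s_0-\la)
\]
for all such $s_0$, which contradicts the definition of $K$. Hence $K\le K_0$.

Now \eqref{ubd} and \eqref{wedge} give $|Qh|\E^{tv}\le\E^{C\ell}$ everywhere. Since $|w/Q|\le\E^{C\ell}$, the estimate for $\psi_+$ follows.

For $\psi_-$ interchange left and right. That is, use $-v$, $\la'=\la-\rho$, $Q_0=(w\Pi_-)_<$, a wedge opening to the right, and the supremum over $\si_-\cap(-\infty,\la']$. The set on which $A_-$ has to be moderate is now unbounded. The passage from $\si_+$ to $\si_+^\delta$ follows from Lemma~\ref{lem:apriori} and dominated convergence, the exponent being small.
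\end{proof}

\section{The limit profiles}

Let $P_n=(x_n,t_n)$ and $\la$ be as in Theorem~\ref{thm:A}, and suppose that $q(x_n+\cdot\,,t_n)\to p$ locally uniformly. Then $m_\pm(P_n)\to m_\pm^p$ and $G_n:=G(P_n)\to G_p$ in $\C_+$. We argue above the cut. Below the cut the same arguments apply with $+$ and $-$ interchanged.

Every compact interval in $(\la,\infty)$ has a complex neighborhood in which, for large $n$,
\begin{equation}\label{small}
|\Psi_+(P_n,z)|\le C|y|^{-C},\qquad\Psi_+(P_n,z)\to0\quad(y\ne0).
\end{equation}
For finite $\la$ this follows from Theorem~\ref{thm:main} and \eqref{cone}, applied with $\la_n=\xi^{-1}(x_n/t_n)$. For $\la=-\infty$ we compare with a fixed ray whose cut lies to the left of the interval. This is possible because $|\psi_+|^2\Im m_+(P)/y=\int_x^\infty|\psi_+|^2$ decreases in $x$.

\begin{lemma}\label{lem:weak}
Let $J\subset(\la,\infty)$ be a compact interval. On $J\cap\si_+$ put
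\[
X_n=\frac{|\psi_+(P_n)|^2}{2\Im m_+},\qquad\zeta_n=\frac{\psi_+(P_n)}{\ol{\psi_+(P_n)}}.
\]
Then $\Re G_p=0$ a.e.\ on $J\cap\si_+$. Moreover $\log X_n\rightharpoonup\log|G_p|$, and $\zeta_n^j\rightharpoonup0$ for $j\ne0$, weakly in $L^r(J\cap\si_+)$ for $1<r<\infty$.
\end{lemma}

\begin{proof}
Comparing data at the origin, we find $\ol{\psi_+}=R\psi_++2\I w^{-1}(\Im m_+)\psi_-$. Multiplication by $\psi_+$ gives
\begin{equation}\label{GX}
G_n=\I X_n(1-R\zeta_n).
\end{equation}

Let $0\le\chi\le1$ be continuous, compactly supported in $(\la,\infty)$, and equal to $1$ near $J$. Write $h_n=h_+(P_n)$. By \eqref{small} and (S1), the entire functions $A_+$ in \eqref{dec} are uniformly bounded near the support of $\chi$. Since $h_n\to0$ off the axis, every limit point of the functions $\Gamma$ is holomorphic there. Hence $\chi\,d\nu_{P_n}\to0$ weakly, and its Cauchy transform $\Gamma_n$ tends to $0$ in $\C_+$. The functions $h_n-\Gamma_n$ are holomorphic near $J$, so they tend to $0$ uniformly on $J$.

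In particular $X_n$ is moderate on $J\cap\si_+$, uniformly in $n$. Also $X_n\ge|G_n|/2$. Thus $\log X_n$ is bounded in every $L^r$. Pass to a subsequence along which $\log X_n\rightharpoonup X$ and $\zeta_n^j\rightharpoonup Z_j$ for all $j\ge1$.

For $\gamma\in\C_+$ consider the Schur complement
\[
H_n=G_n-\frac{\Gamma_n^2}{G(0)-1/\gamma}.
\]
It is a Herglotz function by the positivity in \eqref{dec}, and $H_n\to G_p$ in $\C_+$. The functions $\log H_n$ have bounded imaginary parts, so their boundary values converge weakly to $\log G_p$ in $L^2(ds/(1+s^2))$.

If we replace $\Gamma_n$ by $h_n$, the error tends to zero in measure on $J\cap\si_+$. By \eqref{GX} the resulting function is
\[
\I X_n(1-R_\gamma\zeta_n),\qquad R_\gamma=\frac{\ol{m_+}+m_-+\gamma}{m_++m_-+\gamma},\quad|R_\gamma|<1.
\]
Take logarithms and pass to weak limits on the sets $\{|R_\gamma|\le1-\eps\}$. We obtain
\[
\log G_p=\frac{\I\pi}2+X-\sum_{j\ge1}\frac{Z_j}jR_\gamma^j
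\]
a.e.\ on $J\cap\si_+$, simultaneously for all $\gamma$ with rational coordinates. For fixed $s$ the map $\gamma\mapsto R_\gamma(s)$ is a nonconstant M\"obius transformation. So the power series is constant. Hence $Z_j=0$ and $\log G_p=\I\pi/2+X$. These limits do not depend on the subsequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The bounds are in Lemma~\ref{lem:bdd}. Apply Lemma~\ref{lem:weak} to $(x_n+x,t_n)$ for all rational $x$. It shows that for a.e.\ $s\in E_\la$ the diagonal Green function of $L_p$ is purely imaginary for all $x$. Its logarithmic derivative at $x=0$ is $m_+^p-m_-^p$, which is therefore real, while $m_+^p+m_-^p$ is imaginary. So $p$ is reflectionless on $E_\la$. Since $\Im G_p>0$ a.e.\ on $E_\la$, we get $E_\la\subset\si(L_p)$.

Let $J\subset(\la,\infty)\setminus\si_+$ be a compact interval. The vectors $e=\Pi_+(1,m_+)^\top$ and $e^\perp=\Pi_+(-m_+,1)^\top$ are holomorphic and nonzero near $J$, and $M(0)e^\perp=e/2$. Hence $d\rho_0=ee^\top d\varrho$ on $J$ with a finite measure $\varrho$, and
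\[
d\rho_{P_n}=(Te)(Te)^\top d\varrho.
\]
By \eqref{small} and (S1), $Te=\Pi_+\Psi_+(P_n)\to0$ uniformly on $J$. So $L_p$ has no spectrum in $(\la,\infty)\setminus\si_+$, and likewise none in $(-\infty,\la)\setminus\si_-$. Finally $\si(L_p)\subset\si(L)$, because the spectrum is conserved.
\end{proof}

\section{The phase shift}

Let $\la$ be regular, $E=E_\la$, and $\Omega=\C\setminus E$. Let $g$ be the Green function of $\Omega$, and write $\mathcal H[u](z)=\int_Eu(s')\,\omega(z,ds')$. Let $P_n$ and $p$ be as in the last section. Then $p\in\mathcal R(E)$ by Theorem~\ref{thm:A}; let $(\mu_j,\eps_j)$ be its divisor. Put $\la_n=\xi^{-1}(x_n/t_n)$, $\Theta_n=\Theta_{\la_n}$, and $v_n=v_{\la_n}$. Outside any neighborhood of $\la$ the sets $E_{\la_n}$ and $E$ agree for large $n$.

By Theorem~\ref{thm:main} the functions
\[
\Phi_{+,n}=\frac{\Pi_+\psi_+(P_n)}{W_<}\,\E^{-\I t_n\Theta_n},\qquad\Phi_{-,n}=\frac{\Pi_-\psi_-(P_n)}{W_>}\,\E^{\I t_n\Theta_n}
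\]
are bounded by $\E^{C\ell}$. We pass to a subsequence along which $\Phi_{\pm,n}\to\Phi_\pm$ in $\C_+$ and $t_n\Re\Theta_n(c_j)\to\theta_j\pmod{2\pi}$ for every $j\ge0$. Then
\begin{equation}\label{prod}
\Phi_+\Phi_-=-G_p.
\end{equation}

\begin{lemma}\label{lem:cont}
The functions $\E^{\pm\I\theta_j}\Phi_\pm$ and $\E^{\pm\I\theta_j}m^p_\pm\Phi_\pm$ continue holomorphically across the $j$-th gap of $E$, $j\ge0$, and are real there.
\end{lemma}

\begin{proof}
Let $J$ be a compact subinterval of the gap which lies above the cut. Up to a constant factor tending to $\E^{-\I\theta_j}$, the functions $\Phi_{+,n}$ and $m_+(P_n)\Phi_{+,n}$ are holomorphic across $J$ and real on it. By (S1) this passes to the limit.

Near $J$ we have $v_n\ge cy^2$. So $\E^{\I t_n\Theta_n}T(P_n)$ is bounded by $\E^{C\ell}$ there, and by \eqref{TG}
\begin{equation}\label{Tlim}
\E^{\I t_n\Theta_n}T(P_n)\longrightarrow\frac{\Phi_-}{W_<}\begin{pmatrix}1\\-m_-^p\end{pmatrix}\big(\Pi_+m_+,\ -\Pi_+\big).
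\end{equation}
Since $T$ is real entire, $\E^{-\I\theta_j}$ times this limit is holomorphic across $J$ and real on it. The row vector and $W_<$ are holomorphic, real and nonzero on $J$. This gives the claim for $\Phi_-$.

Below the cut the roles are interchanged. If $\la$ lies in the gap, then $\la\notin\si(L)$. In this case $W_<$ and $W_>$ are holomorphic, real and nonzero near $\la$ by the choice of $\vartheta_0$ in \eqref{Wsplit}, and the first argument applies there to both signs.
\end{proof}

\begin{lemma}\label{lem:ident}
With $f_\pm=\frac12(\log|G_p|\pm\beta)$, we have in $\Omega$
\begin{equation}\label{ident}
\log|\Phi_\pm|=\mathcal H[f_\pm]-\sum_{\eps_j=\pm1}g(\cdot,\mu_j).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cont}, $u_\pm=\log|\Phi_\pm|$ are subharmonic in $\Omega$. Let $U$ be a small disc centered at a point of $E\cap(\la,\infty)$, with closure in the interior of $S_+$. We claim that
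\begin{equation}\label{local}
u_\pm\le\int_{E\cap U}f_\pm\,d\omega_U+C\int_{\partial U}\ell\,d\omega_U\quad\text{in }U\setminus E.
\end{equation}
For the upper sign apply Lemma~\ref{lem:PJ}\,(i) to $\log|\Phi_{+,n}|$. Its boundary values on $E\cap U$ are $\frac12(\log X_n+\beta)$, and these converge weakly to $f_+$ by Lemma~\ref{lem:weak}. Since $\omega_U$ has a density in $L^{1+a'}$, we can pass to the limit.

For the lower sign apply the same lemma to $\log|W_<T_{12}(P_n)|-t_nv_n$. By \eqref{Tlim}, which holds throughout the interior of $S_+\cap\C_+$, this function tends to $u_-+\log|\Pi_+|$. On $\si_+$ we have $T_{12}=\Im\psi_+/\Im m_+$, so its boundary values are
\[
\tfrac12(\log X_n-\beta)+\log|\Pi_+|+\log|1-\zeta_n|.
\]
By Lemma~\ref{lem:weak}, $\max(\log|1-\zeta_n|,-N)$ converges weakly to the mean of $\max(\log|1-\zeta|,-N)$ over the unit circle. This mean tends to $0$ as $N\to\infty$. Pass to the limit and subtract the formula of Lemma~\ref{lem:PJ}\,(ii) for $\Pi_+$. This gives \eqref{local} with an additional Green potential on the right. A subharmonic function which is dominated by a Green potential is nonpositive, so this term can be dropped.

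Since $|\mathcal H[f_\pm]|\le C\ell$, inequality \eqref{local} gives $u_\pm-\mathcal H[f_\pm]\le C\int_{\partial U}\ell\,d\omega_U$. The right-hand side tends to zero at $E\cap U$. The same reasoning applies below the cut. Hence $(u_\pm-\mathcal H[f_\pm])^+$, extended by zero, is subharmonic in $\C\setminus(\{\la\}\cap E)$. It is at most $C\ell$, and so at most $C\Lambda(|z-\la|)$ by the mean value inequality. By (S2) it vanishes identically.

By Lemma~\ref{lem:cont}, $\Phi_\pm$ vanishes at the poles of $m_\pm^p$ in the gaps. So the inequality $u_\pm\le\mathcal H[f_\pm]$ improves to ``$\le$'' in \eqref{ident}. The sum of these two inequalities is an equality, by \eqref{prod} and Lemma~\ref{lem:PJ}\,(ii) for $G_p$. Therefore both are equalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The function $Z=\Phi_+/\Phi_-=-\Phi_+^2/G_p$ satisfies
\[
\log|Z|=\log|D|-\sum_i\eps_i\,g(\cdot,\mu_i).
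\]
We compute in two ways the increment of $\arg Z$ along a path in $\C_+$ from $c_0$ to a point just to the right of $a_j$. Write $E^j=E\cap[b_0,a_j]$.

The conjugate function of $-g(\cdot,\mu_i)$ gains $\pi\,\omega(\mu_i,E^j)$ along $E^j$, and loses $\pi$ if the path passes $\mu_i$. For $i\ne j$ its increment is therefore $\pi(\omega(\mu_i,E^j)-\omega(a_i,E^j))$. For $i=j$ the same expression is correct if $\mu_j=a_j$, and it has to be increased by $\pi$ otherwise.

On the other hand, $\Phi_+^2$ has argument $-2\theta_j$ in the $j$-th gap, by Lemma~\ref{lem:cont}. The function $G_p$ is positive at $c_0$. Just to the right of $a_j$ it is positive if $\mu_j=a_j$ and negative otherwise. The two extra terms $\pi$ cancel modulo $2\pi$. Since $\arg D$ is constant in each gap, \eqref{abel} gives
\[
\mathcal A_j(p)=-2(\theta_j-\theta_0)-\big(\arg D(c_j)-\arg D(c_0)\big)=\lim_n\alpha_j(x_n,t_n)\pmod{2\pi}.
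\]
By the continuity of $V_E$ we get $V_E(\alpha(x_n,t_n))\to p$. By Lemma~\ref{lem:bdd}, every sequence with $t_n\to\infty$ and $x_n/t_n\to\xi(\la)$ has a subsequence of the kind considered. This proves the theorem.
\end{proof}

\section{The steplike initial data}\label{sec:data}

It remains to verify the spectral assumptions for the data from the introduction.

\begin{theorem}\label{thm:data}
Let $\si_\pm$ be homogeneous, let $p_\pm\in\mathcal R(\si_\pm)\cap C_b^\infty(\R)$, and let the real function $q_0\in C_b^\infty(\R)$ satisfy \eqref{step} and $L\ge0$. Then Hypothesis~\ref{H} holds. Consequently the solution of \eqref{kdv} has the asymptotics of Theorems~\ref{thm:A} and~\ref{thm:B}.
\end{theorem}

\begin{proof}
We treat the right half-line and write $p=p_+$, $\si=\si_+$. Let $T_p(x,x')$ and $T_0(x,x')$ be the transfer matrices of $L_p$ and $L$ from $x'$ to $x$.

\emph{Growth on the spectrum.} For a.e.\ $s\in\si$ the real matrix $T_p(x,0)$ maps $m^p_+(0)$ to $m^p_+(x)$, and $2\Im m_+^p(x)=1/|G_p(x)|$. Hence
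\[
\|T_p(x,0)\|^2\le\frac{1+|m_+^p(0)|^2}{\Im m_+^p(0)}\cdot\frac{1+|m_+^p(x)|^2}{\Im m_+^p(x)}
\]
is moderate on $\si$, uniformly in $x$. Let $\mathcal M=\Im k+O(1)$ be the Martin function of $\si$. Lemma~\ref{lem:PJ}\,(i) gives $\log\|T_p(x,0)\|-x\mathcal M\le C\ell$ for $x\ge0$. Average this over a disc about $s\in\si$ of radius $((1+s)(1+x))^{-C}$, on which $x\mathcal M\le C$ by (S2). We obtain
\[
\|T_p(x,0)\|\le C(1+s)^C(1+x)^C,\qquad s\in\si,\ x\ge0.
\]

\emph{Comparison with the background.} Put $x_0=C_0(1+s)^{1/4}$ and $Y(x)=T_p(x,x_0)^{-1}T_0(x,x_0)$. Then $\|Y'Y^{-1}\|\le|q_0-p|\,\|T_p(x,x_0)\|^2$. So for $s\in\si$ the limit $Y(\infty)$ exists. If $C_0$ is large, $\sup_{x\ge x_0}\|Y(x)-I\|$ is at most $1/2$, and it is $O(s^{-n})$ for every $n$. For a.e.\ $s\in\si$,
\begin{equation}\label{mob}
(1,m_+)^\top\ \text{ is proportional to }\ T_0(x_0,0)^{-1}\,Y(\infty)^{-1}\,T_p(x_0,0)\,(1,m_+^p)^\top.
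\end{equation}
Indeed, if $q_0$ is replaced by $p$ beyond $X$, this holds with $Y(X)$. As $X\to\infty$, the bounded functions $(m-\I)/(m+\I)$ of the truncated problems converge in $\C_+$, and hence weak-$*$ on $\R$.

\emph{Condition (ii).} We have $\|T_0(x_0,0)\|\le C(1+s)^{1/2}\exp(Cx_0(1+s)^{-1/2})$. So the real unimodular matrix in \eqref{mob} has polynomial growth in $s$. Thus $1/\Im m_+\le C(1+s)^C(1+|m_+^p|^2)/\Im m_+^p$, which is moderate on $\si$.

\emph{Condition (i).} For $s\in\si$ compare the Pr\"ufer angles of the Dirichlet solutions for $q_0$ and $p$. On $[0,x_0]$ both equal $x\sqrt{1+s}+O(1)$. Beyond $x_0$ their difference stays bounded, because $\|Y-I\|\le1/2$. Both bounds are uniform in $s\in\si$.

The Dirichlet problem for $p$ on $[0,x]$ has at most two eigenvalues in a component of $\R\setminus\si$, since decoupling $L_p$ at two points is a rank two perturbation of the resolvent. Use the comparison at the endpoints of this component. It bounds the number of eigenvalues for $q_0$ on $[0,x]$ in the component, uniformly in $x$ and in the component. Letting $x\to\infty$ gives (i).

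\emph{Condition (iii).} Say that a function on $[0,\infty)$ is of order $n$ if it is $O(s^{-n})$ outside a set with finite $n$-th moment. Let $M_p$ be the Weyl matrix of $p$, and let $e^\top$ be $(1,0)$, $(0,1)$ or $(1,1)$. The Herglotz function $e^\top M_pe$ has argument $\pi/2$ a.e.\ on $\si$. So it is a constant multiple of $k^{\pm1}\exp\int\eta(s')(s'-z)^{-1}ds'$, with $\eta$ bounded and supported in $[-C,\infty)\setminus\si$. In the identity
\[
\int\frac{\eta(s')\,ds'}{s'-z}=-\sum_{j<N}z^{-j-1}\int s'^j\eta(s')\,ds'+z^{-N}\int\frac{s'^N\eta(s')\,ds'}{s'-z}
\]
the last integral has boundary values in $L^2(\R)$. Hence the asymptotic series of $M_p$ along $\I\R_+$ also holds on the positive axis, with remainders of arbitrarily high order. The same follows for $m_+^p=(M_{p,12}-\frac12)/M_{p,11}$.

Let $\mathfrak m[p](x,k)=\I k+p(x)/(2\I k)+\dots$ be this series, truncated at a high order. It solves the Riccati equation up to a high negative power of $k$, uniformly in $x$. For real $s$ the Riccati flow preserves the hyperbolic metric of $\C_+$. So the agreement of $m_+^p$ with $\mathfrak m[p]$ propagates from $0$ to $x_0$. At $x_0$ both $Y(\infty)-I$ and $\mathfrak m[p]-\mathfrak m[q_0]$ decay faster than any power of $s$. By \eqref{mob} we can propagate back to $0$. Thus $m_+-\mathfrak m[q_0](0,k)$ has any prescribed order, once the truncation is high enough.

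On the left half-line the same argument applies to $m_-+\ol{\mathfrak m[q_0](0,k)}$. Therefore $R$ is of order $n$ for every $n$. Since $|R|\le1$, condition (iii) follows.
\end{proof}

\end{document}
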